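# Symmetry-Breaking Topological Insulators in the $\mathbb Z_2$ Bose-Hubbard Model: Existence at Strong Coupling and Phase Separation at Weak Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Variational and numerical studies predict that the half-filled $\mathbb Z_2$ Bose-Hubbard chain forms a *topological bond-order wave*. We prove that this phase exists for softcore bosons coupled to dynamical spins. For every spin-boson coupling $0<\alpha<t$ and every longitudinal field in the Born-Oppenheimer window, a large finite repulsion and a small transverse field yield two exponentially degenerate ground states. They have a uniform gap, long-range order, and local Berry phases $0$ and $\pi$. We also treat weak repulsion $U$, where a quasi-superfluid was expected. There, the density jumps from zero to order $\sqrt{t/U}$ as the chemical potential increases. The half-filled chain therefore separates into vacuum and a dense liquid, which proves that the insulator is interaction induced.

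## I. Introduction

*Spontaneous symmetry breaking* and *topological symmetry protection* can act together in a single phase of matter. A local order parameter opens a gap, while a symmetry that survives the ordering quantizes a topological invariant. Bosons give a demanding test of this idea. They have no Fermi sea, so the insulator that carries the invariant must itself be produced by interactions.

The $\mathbb Z_2$ Bose-Hubbard model ($\mathbb Z_2$BHM) [1] describes bosons whose tunneling is controlled by spins on the bonds of a chain. González-Cuadra *et al.* [2] identified its half-filled Peierls phase as a *topological bond-order wave* (TBOW). They used a period-two variational ansatz and density-matrix renormalization group calculations, and predicted a quasi-superfluid at weak repulsion. Later works explored other fillings [3], spin-spin interactions [4], larger transverse fields [5], and neural-network states [6]. To our knowledge, the evidence for the TBOW has remained variational or numerical.

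Several rigorous theories come close to this problem. Period-two order is known for half-filled fermions on a *classical* lattice [7,8]. Quantum Pirogov-Sinai theory treats small perturbations of classical Hamiltonians [9,10], and gap stability with broken symmetry is known for frustration-free models [11]. Yarotsky's theory allows large form-bounded perturbations of a *unique* product ground state [12]. None of these applies directly here. The two reference states are entangled Slater determinants, the spins fluctuate, and the bosonic operators are unbounded. A finite repulsion also breaks the particle-hole symmetry behind the usual reflection-positivity arguments.

In this paper we prove the existence of the TBOW throughout the predicted window, and show that weak repulsion leads to phase separation instead. Section II presents the model and the results. Section III establishes the gap, first treating hardcore and then softcore bosons. Section IV derives the order parameters and the topological invariant, and then turns to weak interactions. We conclude in Sec. V. Two appendices contain the longer steps of the gap proof.

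## II. The $\mathbb Z_2$ Bose-Hubbard model

Consider a ring of even length $L$, and set the bare tunneling to $t=1$. Write $\sigma_i,\sigma_i^x$ for the Pauli operators $\sigma^z,\sigma^x$ on the bond $(i,i+1)$. The Hamiltonian is

$$
H=\sum_i\Big[-t_iB_i+UV_i-\mu n_i+\frac\Delta2\sigma_i+\beta\sigma_i^x\Big],\tag{1}
$$

where

$$
t_i=1+\alpha\sigma_i,\qquad B_i=b_i^\dagger b_{i+1}+\text{H.c.},\qquad V_i=\tfrac12n_i(n_i-1).
$$

It acts on the full Fock space. We assume $0<\alpha<1$ and put $t_\pm=1\pm\alpha$ and $N=\sum_in_i$. The staggered magnetization is $M=L^{-1}\sum_i(-1)^i\sigma_i$, and the Néel patterns are $\sigma_i^s=s(-1)^i$ with $s=\pm$.

Let $\mathsf K,\mathsf E$ be the complete elliptic integrals with parameter $1-\alpha^2$. The Born-Oppenheimer window of Refs. [1,2] has the endpoints

$$
\Delta_\pm=\frac4\pi\big[\alpha\pm(\mathsf E-1)\big].
$$

To define the local Berry phase [13] of bond $j$, let $H(\theta)$ be Eq. (1) with $B_j$ replaced by $e^{\mathrm i\theta}b_j^\dagger b_{j+1}+\text{H.c.}$ The twist thus acts on the whole amplitude $t_j$, whereas Ref. [2] twists only its bare part.

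**Theorem 1 (the TBOW).** *Let $\Delta_-<\Delta<\Delta_+$. There are $U_0,\beta_0,\mu_0,g,c>0$ and an even integer $L_0$, depending only on $\alpha$ and $\Delta$, such that the following holds for $U\ge U_0$, $|\beta|\le\beta_0$, $|\mu|\le\mu_0$ and every multiple $L$ of $L_0$.*

*(a) The three lowest eigenvalues satisfy $E_1-E_0\le e^{-cL}$ and $E_2-E_1\ge g$. The lowest doublet has $N=L/2$.*

*(b) Every state in the doublet satisfies, for all $i,j$,*

$$
(-1)^{i-j}\langle\sigma_i\sigma_j\rangle\ge1-16\beta^2/g^2 .
$$

*The compression of $M$ to the doublet has eigenvalues $\pm m$, with $m\ge1-20\beta^2/g^2>0$. Its eigenstates $\psi_\pm$ are exchanged by a one-site translation.*

*(c) In $\psi_s$, the bond density $\langle B_i\rangle$ equals $\mathsf B_\uparrow$ where $\sigma_i^s=1$ and $\mathsf B_\downarrow$ where $\sigma_i^s=-1$. As $U,L\to\infty$ and $\beta,\mu\to0$, in any order,*

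$$
\mathsf B_\uparrow-\mathsf B_\downarrow\longrightarrow\frac{4\alpha(\mathsf K-\mathsf E)}{\pi(1-\alpha^2)}>0 .
$$

*(d) The gap persists for every twist $\theta$. The local Berry phase of $\psi_s$ is exactly $\pi$ where $\sigma_j^s=1$, and exactly $0$ where $\sigma_j^s=-1$.*

**Theorem 2 (phase separation).** *Suppose $\Delta>0$ or $\beta\ne0$. There are $U_1,c,C>0$, depending only on $\alpha,\Delta,\beta$, with the following property. For $0<U\le U_1$, even $L\ge CU^{-3/4}$ and every $\mu$, each ground state of definite particle number satisfies*

$$
N=0\qquad\text{or}\qquad N/L\ge c\,U^{-1/2}.
$$

*The exponent $1/2$ is optimal.*

Theorem 2 does not require $\beta$ to be small. Below, $c$ and $C$ denote positive constants that may change from line to line. They never depend on $U$, on $L$, or on the block length $\ell$ introduced in the next section.

## III. Topological bond-order wave: existence and spectral gap

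### A. Hardcore bosons in static $\mathbb Z_2$ fields

Let $p_i$ project onto $n_i\le1$, and define

$$
B_i^0=p_ip_{i+1}B_ip_ip_{i+1},\qquad H_0=\sum_i\Big[-t_iB_i^0+\frac\Delta2\sigma_i\Big].
$$

This operator commutes with every $\sigma_i$ and $V_i$. Half-filled free fermions with alternating tunnelings $a,b$ have energy $-w(a,b)$ per site, where

$$
w(a,b)=\frac1{4\pi}\int_0^{2\pi}|a+be^{\mathrm ik}|\,dk .
$$

The Néel energy per site is $e_0=-w(t_+,t_-)=-2\mathsf E/\pi$. Let $D_\uparrow$ and $D_\downarrow$ count the neighboring spin pairs $\uparrow\uparrow$ and $\downarrow\downarrow$, and let $D=D_\uparrow+D_\downarrow$. We begin with a quantitative counterpart of the period-two theorems [7,8].

**Lemma 1.** *With $r=t_-/t_+$,*

$$
H_0\ge Le_0+\frac{\Delta-\Delta_-}2D_\uparrow+\frac{\Delta_+-\Delta}2D_\downarrow-Cr^{(L-D)/2}.\tag{2}
$$

*Proof.* When some sites are multiply occupied, $H_0$ acts as the hardcore Hamiltonian compressed to states in which those sites are empty. It therefore suffices to treat hardcore bosons.

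Fix the spins and the parity of $N$. The Jordan-Wigner transformation gives free fermions with a periodic or antiperiodic hopping matrix $T$. Their energy is at least

$$
-\tfrac12\operatorname{Tr}|T|=-\frac1\pi\int_0^\infty\log\frac{|\det(\omega+\mathrm iT)|}{\omega^L}\,d\omega .
$$

The determinant consists of two cyclic terms, each of modulus $\mathfrak t=\prod_it_i$, and a sum over the matchings of the ring. That sum is

$$
\operatorname{Tr}\prod_i\Theta_i,\qquad \Theta_i=\begin{pmatrix}\omega&t_i\\t_{i-1}&0\end{pmatrix}.
$$

Put $\lambda_i=\|\Theta_i\|$ and $\mathfrak l=\prod_i\lambda_i$. The two singular values of $\prod_i\Theta_i$ are at most $\mathfrak l$ and have product $\mathfrak t^2$. Hence

$$
|\det(\omega+\mathrm iT)|\le\mathfrak l\,(1+\mathfrak t/\mathfrak l)^2 .
$$

For $a=t_{i-1}$ and $b=t_i$, we have $\omega^2+|a+be^{\mathrm ik}|^2=|\lambda_i+abe^{\mathrm ik}/\lambda_i|^2$. Averaging the logarithm over $k$ and integrating over $\omega$ gives

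$$
\frac1\pi\int_0^\infty\log(\lambda_i/\omega)\,d\omega=w(a,b).
$$

Each factor $\sqrt{ab}/\lambda_i$ of $\mathfrak t/\mathfrak l$ is at most $\min(1,2/\omega)$, and at most $\sqrt r$ for antiparallel spins. Thus $\int_0^\infty(\mathfrak t/\mathfrak l)\,d\omega\le Cr^{(L-D)/2}$. Adding $\frac\Delta4\sum_i(\sigma_{i-1}+\sigma_i)$ and using $w(a,a)=2a/\pi$ proves Eq. (2). ∎

Inside the window, Eq. (2) implies, for large $L$,

$$
H_0-Le_0\ge cD-Ce^{-cL}.\tag{3}
$$

We next choose a basis in which both ground states are almost product states. Attach spin $i$ to site $i$. Fix a large odd integer $\ell$, and group the sites into $\nu$ *cells* of length $3\ell$, with $\nu\ge4$ even. Define the cell vectors

$$
|A\rangle=|{\uparrow}1,{\downarrow}0,\dots,{\uparrow}1\rangle,\qquad|\bar A\rangle=|{\downarrow}0,{\uparrow}1,\dots,{\downarrow}0\rangle,
$$

and the defect operators

$$
q=1-|A\bar A\rangle\langle A\bar A|-|\bar AA\rangle\langle\bar AA|,\qquad Q=\sum_xq_x .\tag{4}
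$$

A subscript $x$ on a two-cell operator places it on the *link* between cells $x$ and $x+1$. Since the cells have odd length, translation by one cell exchanges the two zero modes of $Q$.

**Lemma 2.** *Let $\Delta_-<\Delta<\Delta_+$ and $H_{\rm ref}=H_0-Le_0+\sum_i(1-p_i)$. There is a unitary $\mathcal U$ that commutes with all $\sigma_i$, all $V_i$ and cell translations. Conjugation by $\mathcal U$ maps each bond operator into two adjacent cells containing that bond. Moreover,*

$$
\mathcal U^\dagger H_{\rm ref}\,\mathcal U=\sum_x(k_x+k'_x),
$$

*where the Hermitian two-cell operators $k,k'$ are independent of $\nu$, commute with all $V_i$, and satisfy*

$$
k=qkq,\quad\|k\|\le C\ell,\quad\|k'\|\le Ce^{-c\ell},\quad\sum_xk_x\ge\frac c\ell\,Q-Ce^{-c\ell}\nu .\tag{5}
$$

The proof is in Appendix A. The essential point is that the error in Eq. (5) decreases exponentially with $\ell$, whereas the cost of a defect decreases only as a power.

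### B. Softcore bosons in dynamical $\mathbb Z_2$ fields

The following result shows that the approximate inequality (5) is enough for stability. It is a two-phase counterpart of Theorem 2 of Ref. [12], and is proved in Appendix B.

**Proposition 3.** *There are absolute constants $c_0,C_0>0$ with the following property. Consider cells of dimension $d<\infty$ with orthonormal vectors $A,\bar A$, and define $q,Q$ by Eq. (4). Let $k,v$ be Hermitian two-cell operators, and let $u\ge0$ be a one-cell operator annihilating $A$ and $\bar A$. Assume that $k=qkq$ and $\|k\|\le J$. Assume also that, for some $0<\gamma\le J$ and $0\le\varepsilon\le c_0\gamma^2/J$,*

$$
\sum_xk_x\ge\gamma Q-\varepsilon\nu\quad\text{on every ring of even length }\nu\ge4,\tag{6}
$$

$$
\pm v\le\varepsilon+c_0(u\otimes1+1\otimes u).\tag{7}
$$

*Then there is an odd integer $\tau$, depending only on $J/\gamma$, such that for $\nu=\tau\Lambda$ with even $\Lambda\ge C_0+\tau\log_2d$, the Hamiltonian $\sum_x(k_x+u_x+v_x)$ satisfies*

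$$
E_1-E_0\le Je^{-\Lambda/6},\qquad E_2-E_1\ge J/(4\tau).
$$

To apply it, we must control the tunneling out of the hardcore subspace. Put $p=p_ip_{i+1}$ and $\bar p=1-p$. The operator $B_i$ commutes with $n_i+n_{i+1}$, and $\pm B_i\le n_i+n_{i+1}$. Consequently $\|B_ip\|\le2$ and $\pm\bar pB_i\bar p\le3(V_i+V_{i+1})$. The Cauchy-Schwarz inequality bounds the cross terms by $U^{-1/2}+4U^{1/2}\bar p$. For $U\ge1$, we obtain

$$
\pm t_i(B_i-B_i^0)\le2U^{-1/2}+14U^{1/2}(V_i+V_{i+1}).\tag{8}
$$

The same bound holds on a twisted bond. Since $n_i\le1+V_i$, it follows for large $U$ and $|\mu|\le1$ that

$$
H\ge H_0+\frac U2\sum_iV_i-\big(2U^{-1/2}+|\beta|+|\mu|\big)L .\tag{9}
$$

*Proof of Theorem 1(a), for every twist.* Take $|\theta|\le\pi$. A gauge transformation spreads the twist into a phase $\theta/L$ on each bond, which restores translational invariance.

We may restrict the occupations to $n_i\le3L$. This leaves the sectors with $N\le3L$ unchanged. The other sectors have energy at least $(U-5)N-CL$, with or without the restriction, so for large $U$ they contain none of the three lowest levels. At fixed $\ell$, the cell dimension then obeys $\log d=O(\log L)$.

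By Lemma 2, $\mathcal U^\dagger H(\theta)\mathcal U-Le_0=\sum_x(k_x+u_x+v_x)$ in this gauge, with

$$
u=\sum_{i\in\text{cell}}\big[UV_i-(1-p_i)\big]\ge\frac U2\sum_{i\in\text{cell}}V_i .
$$

Equation (8) gives

$$
\pm v\le Ce^{-c\ell}+C\ell\big(U^{-1/2}+|\beta|+|\mu|+L^{-1}\big)+CU^{-1/2}(u\otimes1+1\otimes u).
$$

Here $\gamma^2/J=c\ell^{-3}$. We first fix $\ell$ so large that the exponential errors are below $c_0\gamma^2/(2J)$. We then take $U_0$ large, $\beta_0$ and $\mu_0$ small, and $L_0$ a large multiple of $6\ell\tau$. Proposition 3 gives the spectral bounds.

At fixed $L$, the projector $P$ onto the doublet is therefore continuous in $(1/U,\beta,\mu,\theta)$. By finite-dimensional perturbation theory, it extends continuously to the hardcore value $1/U=0$. We call the point where all four parameters vanish the *reference point*. There, Eq. (3) and the band gap identify the doublet as the two half-filled Néel states. Particle number is conserved and integer valued, so $N=L/2$ throughout. ∎

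Since $N$ is constant for $|\mu|\le\mu_0$, the phase is incompressible.

## IV. Topological bond-order wave: order, topology and interactions

### A. Symmetry-breaking order parameters

*Proof of Theorem 1(b).* Let $O$ be a product of $n$ operators $\sigma_i$, and put $X=(1-P)OP$. Then $\|[H,O]\|\le2n|\beta|$ and $HX-XH=(1-P)[H,O]P$. The doublet lies at least $g$ below the rest of the spectrum, so $\|X\|\le2n|\beta|/g$. Since $O^2=1$,

$$
(POP)^2=P-X^\dagger X\ge(1-4n^2\beta^2/g^2)P .
$$

For $\beta_0\le g/10$ and $n\le2$, no eigenvalue of $POP$ on the doublet can cross zero. The signs of the eigenvalues are thus those at the reference point.

Taking $O=\sigma_i\sigma_j$ proves the correlation bound. Taking $O=\sigma_0$ gives, for each $s$, a state with $s\langle\sigma_0\rangle\ge1-4\beta^2/g^2$. Commuting signs obey $1-xy\le(1-x)+(1-y)$, so this state has $s\langle M\rangle\ge1-20\beta^2/g^2$. These bounds hold for every $\theta$. At $\theta=0$, a one-site translation preserves $P$ and reverses $M$, and hence exchanges $\psi_+$ and $\psi_-$. ∎

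*Proof of Theorem 1(c).* By part (b), $\langle B_i\rangle$ has period two. Equations (3) and (9), together with the two Néel trial states, give $E_{0,1}/L\to e_0(\alpha)$ in the stated limit. The same holds at $\alpha\pm h$ for small fixed $h$. Using $\psi_s$ as a trial state gives

$$
E_0(\alpha\pm h)\le E_1(\alpha)\mp h\sum_i\langle\sigma_iB_i\rangle .
$$

Taking the limit and then letting $h\to0$, we find

$$
\frac1L\sum_i\langle\sigma_iB_i\rangle\longrightarrow-e_0'(\alpha)=\frac{2\alpha(\mathsf K-\mathsf E)}{\pi(1-\alpha^2)} .
$$

Equation (9) also bounds $L^{-1}\sum_i\langle V_i\rangle$, and hence $L^{-1}\sum_i\langle B_i^2\rangle$. Since $m\to1$, the Cauchy-Schwarz inequality lets us replace $\sigma_i$ by $\sigma_i^s$. The left side then becomes $(\mathsf B_\uparrow-\mathsf B_\downarrow)/2$. ∎

The window in Theorem 1 is sharp, up to its endpoints. For $\Delta\notin[\Delta_-,\Delta_+]$, exactly one of the two defect coefficients in Eq. (2) is negative. The corresponding polarized half-filled state attains the minimum of the bound up to $O(1)$. By Eq. (9), every half-filled ground state then has $\langle D\rangle/L\to1$ in the limit of part (c). As $|M|\le1-D/L$, this forces $\langle M^2\rangle\to0$.

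### B. Local Berry phase

*Proof of Theorem 1(d).* The gap was established for all $\theta$ in Sec. III B. The two eigenvalues of $PMP$ remain distinct, so each $\psi_s(\theta)$ defines a smooth closed loop of rays.

The inversion $I$ about bond $j$ commutes with $M$ and maps $H(\theta)$ to $H(-\theta)$. Thus $\psi_s(0)$ and $\psi_s(\pi)$ have definite parities $\xi_0,\xi_\pi\in\{\pm1\}$. Parallel transport from $\theta=0$ gives $\psi_s(-\theta)=\xi_0I\psi_s(\theta)$. The holonomy around the loop is therefore $\xi_0\xi_\pi$.

By continuity, we may evaluate this sign at $1/U=\beta=\mu=0$, where the spins are frozen to $\sigma^s$. We may then lower $t_-$ to zero, since the free-fermion gap stays open for every twist. The state becomes a product of bonding orbitals on the strong bonds.

Twisting a weak bond now has no effect, so $\xi_0\xi_\pi=1$. Twisting a strong bond by $\pi$ makes its orbital antibonding, so $\xi_0\xi_\pi=-1$. ∎

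For a fixed choice of unit cell, the two symmetry-broken sectors thus carry different inversion-protected invariants.

### C. Interaction-induced nature of the TBOW

We now prove Theorem 2. The idea is that cutting and rejoining a condensate costs a bounded energy, while an interface with a dilute region costs an energy of order $U^{-1/4}$.

*A bound on each bond.* Define

$$
S(y)=\sqrt{(y-\Delta/2)^2+\beta^2},\qquad N_i=n_i+n_{i+1},\qquad\tilde\mu=\mu+2t_+ .
$$

Then

$$
H'=H+LS(0)=\sum_ih_i+\sum_i(UV_i-\tilde\mu n_i),
$$

$$
h_i=t_+N_i-t_iB_i+\frac\Delta2\sigma_i+\beta\sigma_i^x+S(0).
$$

Diagonalize the spin at fixed values of the commuting operators $B_i\le N_i$. Since $S$ is 1-Lipschitz,

$$
h_i\ge t_-(N_i-B_i)+G(N_i),\qquad G(y)=\alpha y+S(0)-S(\alpha y).
$$

The function $G$ is nondecreasing, with $G(0)=0$. The hypothesis on $\Delta,\beta$ ensures that $G(1)>0$ and $G_\infty=S(0)+\Delta/2>0$.

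Let $\chi_i$ project onto $N_i\ge1$, and put $y_i=\sqrt{n_i+1}$. Bounding $B_i$ by its row sums in the occupation basis gives $B_i\le2y_iy_{i+1}\chi_i$. Hence $N_i-B_i\ge(y_i-y_{i+1})^2-2\chi_i$. With $a=\min\{t_-,G(1)/3\}$, we get

$$
h_i\ge a\big[\chi_i+(y_i-y_{i+1})^2\big].\tag{10}
$$

Let $E'$ be the ground-state energy of $H'$. The vacuum has energy zero, so $E'\le0$. For $\tilde\mu\le0$, Eq. (10) forces $N=0$.

At $\tilde\mu_1=2\sqrt{UG_\infty}$, a uniform coherent state of density $\tilde\mu_1/U$ with all spins up has energy $-LG_\infty$. Every ground state there has $N>0$. The ground-state particle number is nondecreasing in $\mu$, so it suffices to treat $0<\tilde\mu\le\tilde\mu_1$.

*Gluing open chains.* Take a ground state on a ring or an open chain, and choose $j$ to maximize $\langle n_j\rangle$. In the inequality $\langle b_j^\dagger[H',b_j]\rangle\ge0$, the bond terms are nonpositive by the Cauchy-Schwarz inequality. This leaves $U\langle n_j(n_j-1)\rangle\le\tilde\mu\langle n_j\rangle$, and so

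$$
\max_j\langle n_j\rangle\le1+\tilde\mu/U .\tag{11}
$$

At $\tilde\mu=\tilde\mu_1$, this proves the optimality statement in Theorem 2.

Let $F(R)\le0$ be the ground-state energy of $H'$ on an open chain with $R$ sites and $R-1$ bonds. Since $h_i\ge0$, the function $F$ is superadditive. Thus $F(R)\le fR$, where $f=\lim F(R)/R\le0$.

Measure both end sites of an open-chain ground state in the coherent-state basis, and prepare each in the observed coherent state. On an end site, this channel acts on observables as

$$
b\mapsto b,\qquad n\mapsto n+1,\qquad V\mapsto V+2n+1 .
$$

By Eq. (11), it raises the energy by at most $C$. Some outcome therefore has energy at most $F(R)+C$ and coherent states at both ends.

Place copies of this state and of its mirror image alternately, and join them by up spins. Adjacent end sites carry the same coherent state, so each new bond costs exactly $G_\infty$. A long open chain built in this way gives $F(R)\ge fR-C$. A ring of two pieces gives $E'\le2F(L/2)+C\le fL+C$. Since $f\le0$,

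$$
F(R)\ge E'-C\qquad(0\le R\le L).\tag{12}
$$

For $R=0,1$, this follows directly from $F(R)\ge-C$.

*Locating an interface.* Let $\psi$ be a ring ground state with $N\ge1$ particles, and choose the origin so that $\langle n_1\rangle\le N/L$. Dropping $h_L$ gives an open-chain Hamiltonian $H'_{\rm o}$ with $\langle H'_{\rm o}\rangle\le E'$. Set

$$
\eta=(6\tilde\mu_1/a)^{3/2}\propto U^{3/4},
$$

and assume $\eta\le1/2$ and $L\ge1/\eta$.

Let $N_{\le k}=n_1+\dots+n_k$ and $s_k=(1-\eta)^{N_{\le k}}$, with $s_0=1$. Define nonnegative diagonal operators by $\phi_k^2=s_{k-1}-s_k$ for $k<L$, and $\phi_L^2=s_{L-1}$. Their squares sum to one. If each particle is marked independently with probability $\eta$, then $\phi_k^2$ is the probability that the first marked particle is at site $k$. The outcome with no marked particle is assigned to $k=L$.

A hop across bond $j<L$ changes only $s_j$, and by at most $2\eta s_j$. The resulting changes $\delta\phi_k$ obey $\sum_k(\delta\phi_k)^2\le4\eta s_j$. The hopping amplitudes across this bond sum to at most $2t_+N_j$. The IMS localization identity

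$$
\sum_k\phi_kH'_{\rm o}\phi_k=H'_{\rm o}-\tfrac12\sum_k[\phi_k,[\phi_k,H'_{\rm o}]],
$$

together with a row-sum bound, gives

$$
\sum_k\langle\phi_kH'_{\rm o}\phi_k\rangle-E'\le C\eta\sum_k\langle s_{k-1}n_k\rangle\le C\sum_k\langle\phi_k^2(1+\eta n_k)\rangle .\tag{13}
$$

The last step uses $1-(1-\eta)^n\ge\eta n/(1+\eta n)$.

For a lower bound on the $k$th term, consider

$$
\mathcal P_k=y_1+\sum_{j<k}\big[\chi_j+(y_j-y_{j+1})^2\big].
$$

Every $j\le k$ has $y_j\le\mathcal P_k$, and at most $\mathcal P_k$ of these sites are occupied. Hence $N_{\le k}\le\mathcal P_k^3$. We now drop $h_k$, apply Eq. (10) to its left, and apply Eq. (12) to its right:

$$
H'_{\rm o}\ge a\big(N_{\le k}^{1/3}-y_1\big)-\tilde\mu N_{\le k-1}+UV_k-\tilde\mu n_k+E'-C .\tag{14}
$$

Since $\tilde\mu+\eta\le C\sqrt U$, we have $UV_k-(\tilde\mu+C\eta)n_k\ge-C$. This absorbs the unbounded part of the error in Eq. (13).

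Number the particles from the left, and let $\xi$ be the index of the first mark in an infinite sequence of trials. It is geometric with mean $1/\eta$. The variable $X=\min(\xi,N)$ satisfies $N_{\le k-1}\le X\le N_{\le k}$ at the selected site $k$. Equations (13) and (14) therefore imply

$$
a\,\mathbb E X^{1/3}-\tilde\mu\,\mathbb EX\le a\sqrt{1+N/L}+C .
$$

Put $n_*=\min(N,1/\eta)$. Then $X\ge n_*/2$ with probability at least $1/2$, so $\mathbb EX^{1/3}\ge n_*^{1/3}/3$. Our choice of $\eta$ also gives $\tilde\mu\,\mathbb EX\le\tilde\mu n_*\le an_*^{1/3}/6$. Thus

$$
n_*^{1/3}\le6\sqrt{1+N/L}+C .\tag{15}
$$

If $N<1/\eta\le L$, then Eq. (15) gives $N\le C$. However, Eq. (10) gives $0\ge E'\ge a-\tilde\mu_1N$, so $N\ge cU^{-1/2}$. These bounds are incompatible for small $U$. Hence $n_*=1/\eta$, and Eq. (15) gives $N/L\ge cU^{-1/2}$. ∎

Theorem 2 says that the lower convex envelope of the energy, as a function of $N$, is a straight line on $0\le N\le cL/\sqrt U$. For small $U$, half filling lies inside this coexistence interval. Neither an insulator nor a homogeneous quasi-superfluid is then a stable phase at that density. In particular, the half-filled TBOW cannot be continued to $U=0$ at fixed $\alpha,\Delta,\beta$.

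This revises the weak-coupling picture of Ref. [2]. It leaves room for a homogeneous quasi-superfluid at intermediate $U$, and for superfluidity within the dense liquid. A simulation that allows only a few bosons per site cannot represent that liquid.

## V. Conclusions and outlook

We have shown that the $\mathbb Z_2$BHM hosts a symmetry-breaking topological insulator at finite repulsion and nonzero transverse field, throughout the Born-Oppenheimer window. The result includes the gap, incompressibility, long-range order and quantized Berry phases. At weak repulsion, a first-order transition between the vacuum and a self-bound liquid skips half filling altogether. Related liquids have been found numerically in lattice mixtures [14].

The thresholds $U_0,\beta_0,U_1$ have not been evaluated, so the theorems do not certify particular simulated parameters. Theorem 1 is proved for lengths divisible by a fixed integer, and concerns the bulk rather than edge states. The location and order of the transition out of the TBOW remain open. It would also be interesting to extend the method to the trimerized phases of Ref. [3].

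## Appendix A: Proof of Lemma 2

*Disentangling the Néel states.* On the infinite chain, let $T^s$ be the hopping matrix for the pattern $\sigma^s$, and let $\Gamma^s=-\operatorname{diag}(\sigma_i^s)$. We omit $s$ when possible. Since $|T|\ge2\alpha$, the Bloch symbols of $|T|$ and $\operatorname{sgn}T$ are analytic, and their kernels decay exponentially. Moreover, $\Gamma$ anticommutes with $T$. The real antisymmetric matrix $K=\frac\pi4(\operatorname{sgn}T)\Gamma$ therefore satisfies

$$
e^{-K}Te^K=\Gamma|T| .
$$

We also have $|T|_{ii}=-2e_0$.

We approximate $e^K$ by two layers of blocks, in the spirit of Ref. [15]. Divide each cell into three *inner blocks* of length $\ell$. Shift this partition by $(\ell-1)/2$ to obtain the *outer blocks*.

Let $K_1$ be the part of $K$ within outer blocks, and put $W_1=e^{K_1}$. Then $e^K=W_1Y(1)$, where $Y(0)=1$ and

$$
Y'(z)=\mathcal G(z)Y(z),\qquad\mathcal G(z)=e^{-zK_1}(K-K_1)e^{zK_1}.
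$$

The exponentially weighted row and column sums of $K_1$, and hence of $e^{\pm zK_1}$ for $0\le z\le1$, are bounded uniformly in $\ell$. Every entry of $K-K_1$ crosses an outer cut. Thus

$$
|\mathcal G_{ij}|\le Ce^{-c(|i-j|+d_i)},
$$

where $d_i$ is the distance from $i$ to the nearest outer cut. Deleting the entries that cross an inner cut changes $\mathcal G$ by at most $Ce^{-c\ell}$ in norm. The truncated flow gives an orthogonal matrix $W_2$, block diagonal in the inner blocks, with

$$
\|e^K-W_1W_2\|\le Ce^{-c\ell}.\tag{A1}
$$

The same construction and bound apply on periodic and antiperiodic rings. There $|T|_{ii}=-2e_0+O(e^{-cL})$.

Define $\mathcal U=\mathcal U_1\mathcal U_2$ block by block. If a block has spin pattern $\sigma^s$ and no multiple occupancy, apply the second quantization of the corresponding block of $W_1^s$ or $W_2^s$. Otherwise, apply the identity. These gates conserve particle number, so their Jordan-Wigner strings stay inside the block. They also commute with all $\sigma_i$ and $V_i$.

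Translation by $\ell$ exchanges the two values of $s$ and preserves both partitions, so it commutes with $\mathcal U$. A bond operator spreads over at most two outer blocks, and then over at most three inner blocks. Hence

$$
\tilde H=\mathcal U^\dagger H_{\rm ref}\,\mathcal U=\sum_x\tilde h_x,\qquad\|\tilde h\|\le C\ell,
$$

with a two-cell operator $\tilde h$ that commutes with all $\sigma_i$ and $V_i$.

*The lower bound.* Start in the hardcore subspace, with the spins and the parity of $N$ fixed. The rotated Hamiltonian is quadratic, with a one-particle matrix $\tilde T$. Row $i$ of $\tilde T$ is supported within distance $3\ell$ of $i$, and depends only on the spins in that range.

Let $\mathcal R_s$ be the set of sites for which all those spins agree with $\sigma^s$. At most $C\ell D$ sites lie outside $\mathcal R_+\cup\mathcal R_-$, and $\tilde T$ does not connect $\mathcal R_+$ to $\mathcal R_-$. By Eq. (A1), in trace norm,

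$$
\Big\|\tilde T-\sum_s1_{\mathcal R_s}\Gamma^s|T^s|1_{\mathcal R_s}\Big\|_1\le C\ell D+CLe^{-c\ell}.
$$

The trace norm of a matrix bounds the operator norm of the corresponding quadratic Hamiltonian.

Let $N_{\rm ex}$ count the sites in $\mathcal R_+\cup\mathcal R_-$ with $n_i\ne(1+\sigma_i)/2$. The matrix $|T^s|\ge2\alpha$ commutes with $\Gamma^s$, and at most $(L+D)/2$ spins point up. The longitudinal field contributes at least $-CD$. A particle-hole transformation on the up sites therefore gives

$$
\tilde H\ge2\alpha N_{\rm ex}-C\ell D-CLe^{-c\ell}.
$$

Take a convex combination of this inequality, with a sufficiently small weight $c/\ell$, and Eq. (3). Since $Q\le2N_{\rm ex}+CD$, we obtain

$$
H_{\rm ref}\ge\gamma\,\mathcal UQ\,\mathcal U^\dagger-Ce^{-c\ell}\nu,\qquad\gamma=c/\ell .\tag{A2}
$$

Now consider a sector with a set $\mathcal D$ of multiply occupied sites. Identify it with the hardcore states in which $\mathcal D$ is empty, and compress Eq. (A2) to those states. Restoring the true occupations adds $|\mathcal D|$ to the left side. Each projector $\mathcal Uq_x\mathcal U^\dagger$ is supported on at most four cells, so the right side changes by at most $4\gamma|\mathcal D|$. For $\gamma\le1/4$, Eq. (A2) therefore holds on the full Fock space.

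*The local form.* Decompose

$$
\tilde h|A\bar A\rangle=e_1|A\bar A\rangle+|a_1\bar A\rangle+|A\bar a_1\rangle+|z_1\rangle,
$$

$$
\tilde h|\bar AA\rangle=e_2|\bar AA\rangle+|\bar a_2A\rangle+|\bar Aa_2\rangle+|z_2\rangle .
$$

Here $a_j\perp A$ and $\bar a_j\perp\bar A$, while $z_j$ is orthogonal to the original vector in each of the two cells. Conservation of the spins also gives $a_j\perp\bar A$ and $\bar a_j\perp A$.

On a ring of four cells, Eq. (A1) implies $\|\tilde H|A\bar AA\bar A\rangle\|\le Ce^{-c\ell}$. By orthogonality, each of $e_1+e_2$, $a_1+a_2$, $\bar a_1+\bar a_2$, $z_1$ and $z_2$ is $O(e^{-c\ell})$. Define

$$
o=\big(|a_1\rangle\langle A|+|\bar a_2\rangle\langle\bar A|+\text{H.c.}\big)+\frac{e_1}2\big(|A\rangle\langle A|-|\bar A\rangle\langle\bar A|\big).
$$

The operator $\hat h=\tilde h-o\otimes1+1\otimes o$ has the same sum over the ring as $\tilde h$. Direct substitution gives $\|\hat h(1-q)\|\le Ce^{-c\ell}$. Taking $k=q\hat hq$ and $k'=\hat h-k$ proves Lemma 2. ∎

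## Appendix B: Proof of Proposition 3

We build a space-time contour representation. The combination of blocking and analyticity used to bound its weights is inspired by Refs. [12,16]. The resummation in the third step is the standard Pirogov-Sinai argument for complex weights [17].

Set $J=1$. Let $\kappa$ be a large absolute constant, and choose an odd $\tau\in[\kappa/\gamma,\kappa/\gamma+2]$.

### 1. Histories and boxes

Choose a cell basis that contains $A,\bar A$ and diagonalizes $u$. Put $\varphi=k-q$, so that $\varphi=q\varphi q\le0$. For $j=1,2,3$, consider

$$
\mathcal Z_j=\operatorname{Tr}\exp\Big[-j\tau\Lambda\sum_x(k_x+u_x+v_x)\Big].
$$

Expand it in the Dyson series about the diagonal operator $Q+\sum_xu_x$. This gives an absolutely convergent sum over *histories*. A history is a piecewise constant basis configuration, with finitely many $\varphi$-events and $v$-events on the links.

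Tile space-time with $\Lambda\times j\Lambda$ closed boxes, each spanning $\tau$ links and a time $\tau$. Horizontally adjacent boxes share one cell. Label the two zero modes of $Q$ by $s=\pm$. A box is *quiet with label $s$* if its cells agree with mode $s$ at all times and its links carry no $v$-event. Otherwise it is *bad*. Quiet boxes that touch, even at a corner, have the same label.

Define the action of a history by

$$
\mathcal A=\#\{\varphi\text{-events}\}+\tau\,\#\{v\text{-events}\}+\int Q\,dt .
$$

*A bad box and its two horizontal neighbors carry action at least $\tau$.* This is immediate if they contain a $v$-event, or if at every time they contain a defect, meaning a link with $q_x=1$.

In the remaining case, some link $x$ of the bad box is a defect at some time, because a single event cannot switch the whole box between the two modes. At another time, the three boxes contain no defect. Between these times, the distance from $x$ to the nearest defect, truncated at $\tau$, passes between $0$ and $\tau$. Events outside the three boxes do not affect this quantity. A $\varphi$-event changes it by at most one, since its own link is a defect both before and after the event. Hence there are at least $\tau$ such events.

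Let $\omega$ specify which boxes are bad and give the labels of the others. Let $|\omega|$ be the number of bad boxes. We have shown that

$$
\mathcal A\ge\tau|\omega|/3 .\tag{B1}
$$

### 2. Exponential bound on the weights

Let $\mathcal W_\omega(\zeta)$ be the total weight of the histories of type $\omega$, each multiplied by $e^{\zeta\mathcal A}$. These are the Dyson weights of

$$
\mathcal H(\zeta)=(1-\zeta)Q+\sum_xu_x+e^\zeta\sum_x\varphi_x+e^{\tau\zeta}\sum_xv_x .
$$

By Eq. (B1) and absolute convergence, $e^{-\zeta\tau|\omega|/3}\mathcal W_\omega(\zeta)$ is analytic and bounded on $\operatorname{Re}\zeta\le\gamma/2$. The maximum principle for a half-plane gives

$$
|\mathcal W_\omega(0)|\le e^{-\kappa|\omega|/6}\sup_{\operatorname{Re}\zeta=\gamma/2}|\mathcal W_\omega(\zeta)| .\tag{B2}
$$

In each bad box, write $1_{\rm bad}=1-1_+-1_-$. This produces $3^{|\omega|}$ terms, in which every box is either quiet or unconstrained. Each term is the trace of a product, over time slabs, of operators

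$$
\Pi\exp[-\tau\Pi\mathcal H'(\zeta)\Pi]\Pi .
$$

Here $\Pi$ freezes the cells of the quiet boxes, and $\mathcal H'$ omits $v_x$ on their links.

Suppose a slab has $b\ge1$ unconstrained boxes. Delete pairs of interior cells from each frozen stretch until two or three cells remain. This does not change the compressions of $Q$ and $\sum_xk_x$, and it leaves an even ring of at most $2\tau b$ cells. Equation (6) on that ring gives, on the range of $\Pi$,

$$
-(1-\gamma)Q-2\varepsilon\tau b\le\Pi\sum_x\varphi_x\Pi\le0 .
$$

Choose $c_0$ so that $3c_0(\kappa+2)^2e^{\kappa/2+1}\le1$. We use Eq. (7) and the inequality $1-\gamma/2\ge e^{\gamma/2}(1-\gamma)$. On the line $\operatorname{Re}\zeta=\gamma/2$, they give

$$
\operatorname{Re}\,\Pi\mathcal H'(\zeta)\Pi\ge-3\varepsilon\tau b\,e^{\kappa/2+1}\ge-b/\tau .
$$

The slab operator thus has norm at most $e^b$. This is also true for $b=0$.

Some slab has at most $|\omega|/\Lambda$ bad boxes, so its rank is at most $d^{\tau|\omega|/\Lambda}\le2^{|\omega|}$. Bounding the trace by rank times norm in Eq. (B2), we obtain

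$$
|\mathcal W_\omega(0)|\le\lambda^{|\omega|},\qquad\lambda=6e^{1-\kappa/6}.\tag{B3}
$$

### 3. Coexistence of the two phases

A *contour* $Y$ is a connected component of the union of the closed bad boxes, together with the adjacent labels. Its size $|Y|$ is its number of boxes. At most $C^n$ contours of size $n$ contain a given box. Different contours are separated by frozen cells, and quiet boxes have weight one. The weights therefore factorize:

$$
\mathcal W_\omega(0)=\prod_Y\rho(Y).
$$

Call a contour *small* if its diameter, in the maximum norm and in units of boxes, is less than $\Lambda/4$. It then lifts to the plane. Each component of its complement has a connected boundary, and so carries a single label. We call $Y$ an $s$-contour if its exterior label is $s$, and write $\operatorname{Int}Y$ for the union of its holes with label $-s$.

Equation (B3) gives $|\rho(Y)|\le\lambda^{|Y|}$ for a small contour. It also bounds the joint weight of all large contours in a configuration, because the small ones can be erased.

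Let $\mathcal V$ be the torus, a union of holes, or a union of components of the complement of the large contours. Let $Z_s(\mathcal V)$ sum the configurations of small contours in $\mathcal V$ with exterior label $s$. Summing over the outermost contours and iterating gives

$$
Z_s(\mathcal V)=\sum_{\substack{\text{disjoint families of}\\ s\text{-contours in }\mathcal V}}\ \prod_Y\hat\rho(Y),\qquad\hat\rho(Y)=\rho(Y)\frac{Z_{-s}(\operatorname{Int}Y)}{Z_s(\operatorname{Int}Y)} .\tag{B4}
$$

We use the Kotecký-Preiss theorem [18] in the following form. If $|\hat\rho(Y)|\le(e\lambda)^{|Y|}$ and $\lambda$ is small, then the sum (B4) is nonzero. Its logarithm is a sum of weights $\Phi_s(\mathcal C)$ over connected clusters $\mathcal C$ of contours in $\mathcal V$. For each box $\square$,

$$
\sum_{\mathcal C\ni\square}|\Phi_s(\mathcal C)|e^{|\mathcal C|}\le\delta .\tag{B5}
$$

Here $|\mathcal C|$ counts the boxes in the support of the cluster, and $\delta\to0$ as $\lambda\to0$.

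We prove the required bound on $\hat\rho$ by induction on the diameter. Assume it for all contours of smaller diameter than $Y$. Keep only those contours in the plane, and define

$$
f_s(\square)=\sum_{\mathcal C\ni\square}\Phi_s(\mathcal C)/|\mathcal C| .
$$

Since $\tau$ is odd, translation by one column exchanges the labels and preserves all weights. The average $f$ of $f_s$ over two horizontally adjacent boxes is therefore independent of $s$ and of position. Pairing the boxes along each row and using Eq. (B5) gives

$$
\log Z_s(\mathcal V)=f|\mathcal V|+O(\delta|\partial\mathcal V|)\tag{B6}
$$

for $\mathcal V=\operatorname{Int}Y$. As $|\partial\operatorname{Int}Y|\le4|Y|$, the ratio in Eq. (B4) has modulus at most $e^{|Y|}$ when $\kappa$ is large. This closes the induction.

Now define $f$ using all small contours. It does not depend on $j$. Clusters with fewer than $\Lambda/2$ boxes lift to the plane, so Eq. (B6) holds for the regions $\mathcal V$ on the torus with an additional error $O(\Lambda^2e^{-\Lambda/2})$. The configurations with no large contour thus contribute

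$$
2e^{j\Lambda^2f}\big[1+O(e^{-\Lambda/3})\big].
$$

For the remaining configurations, fix the large contours and apply Eq. (B6) to their complement. Each large contour has at least $\Lambda/4$ boxes. Relative to $e^{j\Lambda^2\operatorname{Re}f}$, their total contribution is at most

$$
C\Big[\exp\Big(3\Lambda^2\sum_{n\ge\Lambda/4}(C\lambda)^n\Big)-1\Big]=O(e^{-\Lambda})
$$

for large $\kappa$. Since $\mathcal Z_j>0$, taking absolute values gives

$$
\mathcal Z_j=e^{j\Lambda^2\operatorname{Re}f}\big[2+O(e^{-\Lambda/3})\big],\qquad j=1,2,3,\tag{B7}
$$

with absolute constants.

### 4. The spectrum

Put $x_n=\exp(-\tau\Lambda E_n-\Lambda^2\operatorname{Re}f)>0$. Equation (B7) states that $\sum_nx_n^j=2+O(e^{-\Lambda/3})$ for $j=1,2,3$. Therefore

$$
\sum_nx_n(1-x_n)^2=O(e^{-\Lambda/3}).
$$

The values $x_n<1/2$ sum to $O(e^{-\Lambda/3})$, and every other value is $1+O(e^{-\Lambda/6})$. Since the total is close to two, exactly two values are of the second kind when $C_0$ is large. Taking logarithms gives $E_1-E_0\le e^{-\Lambda/6}$ and $E_2-E_1\ge1/(4\tau)$. ∎
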